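\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\St}{\mathbb S}
\newcommand{\NN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bul}[1]{\medskip\noindent$\bullet$ \textbf{#1}}

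\begin{document}

\title[Hyperbolic Anderson model with heavy-tailed noise]{Hyperbolic Anderson model with heavy-tailed L\'evy white noise: stable fluctuation and exact rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spatial integrals of the one-dimensional hyperbolic Anderson model driven by a pure-jump L\'evy white noise, with no moment assumption. When the variance is infinite, we give a necessary and sufficient condition for the central limit theorem, and we prove a stable approximation for every noise in the domain of attraction of an $\al$-stable law. For stable noise we obtain the noncentral limit theorem conjectured by Balan and Zheng. The normalization exceeds $R^{1/\al}$ by a factor that is exponential in $(t^2\log R)^{1/3}$, and we determine it up to $1+o(1)$. The limit is symmetric as soon as the noise has negative jumps, and different times are asymptotically independent. When the variance is finite, we find the exact rate in Kolmogorov distance up to terms of order $R^{-1/2}$. The proofs compare the spatial integral with a sum of independent copies of the total mass of the model on a circle, and analyze this mass through chains of large jumps.
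\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stochastic linear wave equation with heavy-tailed L\'evy white noise}

Gaussian fluctuations for spatial averages of stochastic heat and wave equations were proved in \cite{HNV,DNZ} and in many later works on Gaussian noise. Balan and Zheng \cite{BZ24} began the study of L\'evy noises with finite variance. We consider their model,
\begin{equation}\label{HAM}
\partial_t^2u=\partial_x^2u+u\dot L\quad\text{on }(0,\infty)\times\R,\qquad u(0,\cdot)=1,\quad\partial_tu(0,\cdot)=0,
\end{equation}
and remove the assumption of finite variance.

Let $\nu\ne0$ be a measure on $\R\setminus\{0\}$ with $\int(1\wedge z^2)\nu(dz)<\infty$. Let $N$ be a Poisson random measure on $\R_+\times\R\times(\R\setminus\{0\})$ with intensity $\mathrm{Leb}\times\nu$, and let $\widehat N$ be its compensated version. For $b\in\R$, the noise is
\[
L(A)=b\,\mathrm{Leb}(A)+\int_{A\times\{|z|\le2\}}z\,d\widehat N+\int_{A\times\{|z|>2\}}z\,dN .
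\]
Put $m_\al=\int|z|^\al\nu(dz)$ and $M_\al=\int_{|z|>1}|z|^\al\nu(dz)$. For a measure $m$ on $\R$, define its tail and its skewness by
\[
\bar m(x)=m(\{|y|>x\}),\qquad \sk(m,x)=\frac{m((x,\infty))-m((-\infty,-x))}{\bar m(x)} .
\]

\bul{Mild solution.} For space-time points, write $(r,y)\prec(t,x)$ if $|x-y|<t-r$. The mild form of \eqref{HAM} is
\begin{equation}\label{mild}
u(q)=1+\frac12\int_{p\prec q}u(p)L(dp).
\end{equation}
See \cite{BN} for its solution when $m_2<\infty$, and \cite{B21,Jim} for heavy tails. We recall the construction in Subsection \ref{S23}. Our object is
\[
F_R(t)=\int_{-R}^R(u(t,x)-1)\,dx .
\]

Theorem 1.1 of \cite{BZ24} concerns a centered noise with $m_2<\infty$. It gives the ergodicity of $u(t,\cdot)$ and the limit $\Sigma_{t,s}$ of $R^{-1}\E[F_R(t)F_R(s)]$, with $\Sigma_{t,t}>0$. If also $m_{2+\delta}+m_{1+\delta/2}<\infty$ for some $\delta\in(0,2]$, it gives a central limit theorem (CLT) with rate $R^{-\delta/(2+\delta)}$, and a functional CLT. The same paper conjectures a noncentral limit theorem for stable noise. We therefore ask what the fluctuations are when $m_2=\infty$, and what the true rate is when $m_2<\infty$.

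\bul{An effective L\'evy measure.} Let $\mu$ be the image of $\nu|_{\{|z|>2\}}$ under $z\mapsto\ze=z/2$. Define a finite measure $\nu_t$ on $\R$ by
\begin{equation}\label{nut}
\int f\,d\nu_t=\sum_{n\ge1}\int_0^t\frac{(2r^2)^{n-1}}{(2n-2)!}\int f\big(2(t-r)\ze_1\cdots\ze_n\big)\,\mu^{\otimes n}(d\ze)\,dr .
\end{equation}
The $n$th term describes $n$ large jumps, each in the forward cone of the previous one, with the last at time $r$. If the rest of the noise is ignored, such a chain adds $2(t-r)\ze_1\cdots\ze_n$ to the spatial integral. Both answers involve $\nu_t$ in place of $\nu$.

\subsection{Main results}

For $\al\in(0,2)$ and $\beta\in[-1,1]$, let $\St_{\al,\beta}$ be the stable law with characteristic function
\[
\exp\int\big(e^{i\theta y}-1-i\theta y\ind_{\{|y|\le1\}}\big)\frac{1+\beta\sgn y}{2}\,\frac{\al\,dy}{|y|^{1+\al}} .
\]
We write $d_{\rm Kol}$, $d_{\rm Wass}$ and $d_{\rm FM}$ for the Kolmogorov, $1$-Wasserstein and Fortet--Mourier distances.

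\begin{theorem}\label{T1}
Fix $t>0$.

\smallskip\noindent{\rm(i)} For every $(b,\nu)$, the field $u(t,\cdot)$ is strictly stationary and ergodic.

\smallskip\noindent{\rm(ii)} Let $m_2=\infty$. There exist $a_R>0$ and $b_R\in\R$ with $(F_R(t)-b_R)/a_R\to\NN(0,1)$ in law if and only if
\begin{equation}\label{crit}
U_t(x):=\int_{|y|\le x}y^2\nu_t(dy)\quad\text{is slowly varying at infinity.}
\end{equation}
One can then take $b_R=\E F_R(t)$ and any $a_R\to\infty$ with $a_R^2\sim2R\,U_t(a_R)$. Condition \eqref{crit} holds if $\int_{|z|\le x}z^2\nu(dz)$ is slowly varying, but not only then.

\smallskip\noindent{\rm(iii)} Let $\al\in(0,2)$ and suppose that
\begin{equation}\label{DA}
\bar\nu\text{ is regularly varying with index }-\al,\qquad \sk(\nu,x)\to\beta_0\quad(x\to\infty).
\end{equation}
Then $\bar\nu_t$ is regularly varying with index $-\al$, and there exist $a_R,b_R,\beta_R$ such that $R\,\bar\nu_t(a_R)\asymp1$ and
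\[
d_{\rm Kol}\Big(\frac{F_R(t)-b_R}{a_R},\ \St_{\al,\beta_R}\Big)\to0 .
\]
If $M_\al=\infty$, one can take any $a_R$ with $2R\,\bar\nu_t(a_R)\to1$, and $\beta_R=\sk(\nu_t,a_R)$. In this case $\beta_R\to0$ if $|\beta_0|<1$, and $\beta_R\to1$ if the support of $\nu$ is bounded below.

The dependence of $\beta_R$ on $R$ cannot be removed: for some $\nu$ satisfying \eqref{DA}, no affine normalization of $F_R(t)$ has a nondegenerate limit.

\smallskip\noindent{\rm(iv)} If $L$ is centered and $m_2<\infty$, then $R^{-1/2}F_R$ converges in law in $C(\R_+;\R)$ to the centered Gaussian process with covariance $\Sigma$.

In contrast, let $0<t_1<\dots<t_k$. Suppose that $m_2=\infty$ and \eqref{crit} holds at each $t_j$, or that \eqref{DA} holds and $M_\al=\infty$. Then $a_R(t_j)=o(a_R(t_{j+1}))$, and the variables $(F_R(t_j)-b_R(t_j))/a_R(t_j)$ are asymptotically independent: their joint characteristic function minus the product of the marginal ones tends to $0$.
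\end{theorem}

\begin{theorem}\label{T2}
Let $L$ be $\al$-stable, $\al\in(0,2)$, with any drift. That is, $\nu(\{\pm z>x\})=c_\pm x^{-\al}$ with $c=c_++c_->0$. Put
\[
Z_R=\big(2^{2-\al}c\,t^2\log R\big)^{1/3},\qquad
a_R^\al=\sqrt{\frac2{3\pi}}\;c\,\Gamma(1+\al)\,t^{1+\al}\,R\,Z_R^{-\al-3/2}\,e^{3Z_R/2}.
\]
Then, for suitable $b_R$, the variable $(F_R(t)-b_R)/a_R$ converges in law to $\St_{\al,0}$ if $c_->0$, and to $\St_{\al,1}$ if $c_-=0$. The limits at distinct times are independent.
\end{theorem}

For the last theorem, let $S$ be the spatial integral at time $t$ of the solution to \eqref{HAM} on a circle of length $12t$, and let $\wt S=S-\E S$.

\begin{theorem}\label{T3}
Let $L$ be centered with $m_2<\infty$. Fix $t>0$ and put $\sigma_R^2=\Var F_R(t)$. Let $d(R)$ be the distance from $F_R(t)/\sigma_R$ to $\NN(0,1)$ in any of the three metrics. The following statements hold as $R\to\infty$.

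\smallskip\noindent{\rm(i)} In Kolmogorov distance,
\[
d(R)+R^{-1/2}\asymp R^{-1/2}+\E\big[\wt S^2(1\wedge \wt S^2/R)\big]+R^{-1/2}\big|\E[\wt S^3;|\wt S|\le\sqrt R]\big| .
\]

\noindent{\rm(ii)} In all three metrics,
\[
d(R)\les D(R):=R^{-1/2}+\int y^2\Big(1\wedge\frac{|y|}{\sqrt R}\Big)\nu_t(dy).
\]
If there are $\al<3$ and $c>0$ such that $\bar\nu(ax)\ge ca^{-\al}\bar\nu(x)>0$ for all $a\ge1$ and $x\ge2$, then $d(R)\asymp D(R)$.

\smallskip\noindent{\rm(iii)} For $\al\in(2,3)$, we have $\int_1^\infty R^{\al/2-2}d(R)\,dR<\infty$ if and only if $m_\al<\infty$.

\smallskip\noindent{\rm(iv)} If $m_3<\infty$ and $\int z^3\nu(dz)\ge0$, then $d(R)\asymp R^{-1/2}$.
\end{theorem}

The best earlier rate that we know is due to Li and Milesis \cite{LM}. They used the finite range of dependence of $u(t,\cdot)$ and a bound of Chen and Shao \cite{CS} to obtain $d_{\rm Kol}\les R^{-\delta/2}$ when $m_{2+\delta}<\infty$, $\delta\in(0,1]$. Their result also covers nonlinear equations and observables. For \eqref{HAM}, it is contained in Theorem \ref{T3}(ii), and Theorem \ref{T3}(iv) shows that it is sharp at $\delta=1$. Part (i) of Theorem \ref{T1} and the first assertion of its part (iv) are easy consequences of finite range, included for completeness. Other extensions of \cite{BZ24} treat nonlinear coefficients \cite{BZ26}, colored noise \cite{BS} and the heat equation \cite{BLW}. All these works assume finite variance.

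The expansion of the solution along chains of large jumps comes from the work of Berger, Chong and Lacoin \cite{BCL} on the heat equation. For that equation, Chong and Kevei \cite{CK} showed that long chains produce tails of the form $x^{-\al}\exp(C(\log x)^\theta)$, with different constants in the upper and lower bounds. A limit law needs regular variation of the tail, and most of our work goes into proving it. The main tool is Proposition \ref{P:two}, whose loss does not grow with the length of the chain. Our comparison with independent sums uses a recursion in the style of Heinrich \cite{Hei}; see \cite{JK} for general stable limits of $m$-dependent sums. Parts (i) and (iii) of Theorem \ref{T3} are modeled on theorems of Hall \cite{Hall} and Heyde \cite{Hey} for independent sums.

\begin{remark}
(a) The centering $b_R$ in Theorems \ref{T1}(iii) and \ref{T2} is the truncated mean \eqref{center}. By Karamata's theorem it can be replaced by $0$ if $\al<1$, and by $\E F_R(t)$ if $\al>1$. This only replaces $\St_{\al,\beta}$ by its strictly stable translate.

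(b) Suppose $\bar\nu(x)=cx^{-\al}$ for $x\ge2$, with $\al\in(2,3)$. Theorem \ref{T3}(ii), Lemma \ref{L:Par} and Karamata's theorem give
\[
d(R)\asymp R^{1-\al/2}(\log R)^{-\al/3-1/2}\exp\Big(\tfrac32\big(2^{1-\al}c\,\al\,t^2\log R\big)^{1/3}\Big).
\]
So the rate $R^{1-\al/2}$, which holds for the noise itself, fails for the solution.

(c) We do not identify $\beta_R$ or the joint limits when \eqref{DA} holds with $M_\al<\infty$. We also do not resolve rates faster than $R^{-1/2}$, which might occur when $\E\wt S^3=0$.
\end{remark}

\bul{Organization of this paper.} Section \ref{SEC2} contains the chain expansion and the reduction to independent sums. Section \ref{SEC3} studies the total mass on the circle. The theorems are proved in Section \ref{SEC4}, and the Appendix computes $\bar\nu_t$ for Pareto tails.

\section{Preliminaries}\label{SEC2}

\subsection{Notations}
We write $f\les g$ if $f\le Cg$, $f\asymp g$ if $f\les g\les f$, and $f\sim g$ if $f/g\to1$. Constants may depend on the noise and on the fixed times. For finite measures on $\R$, we put $m(f)=\int f\,dm$, and $m\circledast m'$ is the image of $m\otimes m'$ under multiplication.

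For $\ga\in[1,3]$, let $\cF_\ga$ be the class of even functions $\Phi$ that vanish at $0$, are nondecreasing on $\R_+$, and satisfy $\Phi(ay)\le a^\ga\Phi(y)$ for $a\ge1$. For such $\Phi$, the function $\Phi^{1/\ga}$ is subadditive. Jensen's inequality then gives
\begin{equation}\label{Jensen}
\Phi\Big(\sum_iy_i\Big)\le\sum_i\pi_i^{1-\ga}\,\Phi(y_i)\qquad\text{if }\pi_i>0,\ \sum_i\pi_i\le1 .
\end{equation}
Our main examples are $\phi_{\ga,x}(y)=1\wedge|y/x|^\ga$. We put $\phi^\pm_{\ga,x}(y)=\phi_{\ga,x}(y)\ind_{\{\pm y>0\}}$, and omit $\ga$ when it is fixed.

\subsection{Domains of attraction}
We use the classical theory in \cite{BGT,Fel}. Let $m$ be a finite measure not concentrated at $0$. We say that $m$ satisfies (G) if one of the following equivalent conditions holds:
\[
\int_{|y|\le x}y^2m(dy)\text{ is slowly varying};\qquad \bar m(x)=o(m(\phi_{2,x}));\qquad m(\phi_{5/2,x})=o(m(\phi_{2,x})).
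\]
The equivalence of the first two is L\'evy's criterion. For the third, use
\[
\ind_{\{|y|>x\}}\le\phi_{5/2,x}(y)\le\eps^{1/2}\phi_{2,x}(y)+\ind_{\{|y|>\eps x\}} .
\]
For probability measures, (G) characterizes the domain of attraction of the normal law. It implies that all moments of order less than $2$ are finite.

Let $\al\in(0,2]$ and $\ga=1+\al/2$. We say that $m$ satisfies $(\mathrm R_\al)$ if, for each $a>1$ and both signs,
\[
m(\phi^\pm_{ax})=a^{-\al}m(\phi_x^\pm)+o(m(\phi_x))\qquad(x\to\infty).
\]
Note that $x^\ga m(\phi_x^\pm)=\ga\int_0^xy^{\ga-1}m(\{\pm z>y\})\,dy$. By Karamata's theorem and monotonicity, $(\mathrm R_2)$ is equivalent to (G). For $\al<2$ we have $\ga>\al$, and \eqref{DA} implies that $\mu$ satisfies $(\mathrm R_\al)$. Conversely, bound the integral over $[x,ax]$ by the values of the tail at the endpoints, and let $a\downarrow1$. This shows that $(\mathrm R_\al)$ with $\al<2$ implies
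\begin{equation}\label{mono}
m(\{\pm y>x\})=(1-\al/\ga)\,m(\phi^\pm_x)+o(m(\phi_x)).
\end{equation}
In particular, $\bar m$ is then regularly varying with index $-\al$.

We also use the theorem of Embrechts and Goldie \cite{EG}: a product of independent positive random variables whose tails are regularly varying with index $-\al$ has such a tail too.

\subsection{The chain expansion}\label{S23}
Fix $K\ge1$. For an atom $(p_i,z_i)$ of $N$, put $\ze_i=z_i/2$, and call the atom \emph{$K$-large} if $|\ze_i|>K$. These atoms form a Poisson process with intensity $dp\,\mu_K(d\ze)$, where $\mu_K=\mu|_{\{|\ze|>K\}}$. Deleting them leaves an independent noise $L^K$ with bounded jumps.

Let $u^K$ solve \eqref{mild} with $L^K$. Let $g^K(p,q)$ vanish unless $p\prec q$, and otherwise solve
\[
g^K(p,q)=1+\frac12\int_{p\prec p'\prec q}g^K(p,p')L^K(dp').
\]
Picard iteration and Rosenthal's inequality give unique solutions with locally bounded fourth moments; see \cite{BN} and \cite[Proposition 3.1]{BZ24}. The drift is handled by Minkowski's inequality. We use jointly measurable versions.

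Each of $u^K(q)$ and $g^K(p,q)$ is a function of the noise in its region of integration. Let $X$ be one of them, and let $\Delta\le t$ be the duration of that region, whose area is at most $\Delta^2$. Rosenthal's inequality bounds $|\E(X-1)|$, $\E(X-1)^2$ and $\E(X-1)^4$ by $C_K\Delta^2$. Hence
\begin{equation}\label{back}
|\E X-1|+|\E X^2-1|+|\E X^4-1|\le C_K\Delta^2 .
\end{equation}

The solution to \eqref{mild} is the finite sum
\begin{equation}\label{chain}
u(q)=u^K(q)+\sum_{n\ge1}\ \sum_{p_{i_1}\prec\dots\prec p_{i_n}\prec q}\ze_{i_1}\cdots\ze_{i_n}\,u^K(p_{i_1})\,g^K(p_{i_1},p_{i_2})\cdots g^K(p_{i_n},q)
\end{equation}
over chains of $K$-large atoms. Indeed, the right side satisfies $u(q)=u^K(q)+\sum_i\ze_iu(p_i)g^K(p_i,q)$. Conditionally on the $K$-large atoms, it follows that
\[
\frac12\int_{p\prec q}u\,dL^K=u^K(q)-1+\sum_{p_i\prec q}\ze_iu(p_i)\big(g^K(p_i,q)-1\big),
\]
and adding $\sum_{p_i\prec q}\ze_iu(p_i)$ gives \eqref{mild}.

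When the jumps are bounded, \eqref{chain} has locally bounded second moments, so it is the unique such solution. Thus $u^K$ and $g^K$ have expansions of the same form along the atoms with $1<|\ze_i|\le K$. Substituting them shows that \eqref{chain} does not depend on $K$. More precisely, the term of a chain at level $K$ is the sum of the level-$1$ terms over all chains with that $K$-large part. Finally, $u(q)=u^K(q)$ for large $K$, so $u$ is the usual solution obtained by removing the truncation.

By \eqref{chain}, $u(t,x)$ is a translation-covariant function of the noise in the backward cone of $(t,x)$. Hence $u(t,\cdot)$ is stationary, and its restrictions to sets at distance at least $2t$ are independent.

\subsection{Reduction to independent sums}
Fix $\ell\ge12t$ and let $\T=\R/\ell\mathbb Z$. The construction above also works on $\R_+\times\T$; call the solution $u^\circ$. On an arc of length at most $\ell-2t$, and up to time $t$, it has the same law as $u$. Put
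\[
S=S(t)=\int_\T u^\circ(t,x)\,dx,\qquad S^*=S^*(t)=\int_\T|u^\circ(t,x)|\,dx,\qquad n_R=\lfloor2R/\ell\rfloor .
\]

\begin{lemma}\label{L:comp}
Let $V(x)=\theta_0+\sum_j\theta_ju(t_j,x)$, a finite sum with real coefficients and $t_j\le\ell/12$. Let $V^\circ$ be the same expression on $\T$. For intervals $A$, put $\xi(A)=\exp(i\int_AV)-1$, and let
\[
\eta=\sup_{|A|\le\ell}\big(|\E\xi(A)|+\E|\xi(A)|^2\big),\qquad\chi=\E\exp\Big(i\int_\T V^\circ\Big).
\]
If $\eta$ is below an absolute constant, then
\[
\E\exp\Big(i\int_{-R}^RV\Big)=\chi^{n_R}\exp\big(O(n_R\eta^2+\eta)\big).
\]
\end{lemma}

\begin{proof}
Cut $[-R,R]$ into an initial interval of length less than $\ell$, followed by $6n_R$ intervals of length $\ell/6$. The corresponding variables $\xi_0,\xi_1,\dots$ are $1$-dependent. Apply Cauchy--Schwarz to the factors of odd and even index. It shows that a product of $k\ge2$ consecutive $\xi_i$ has expectation at most $\eta^{k/2}$ in modulus. For $k=1$ the bound is $\eta$.

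Put $f_j=\E\prod_{i=0}^j(1+\xi_i)$ and $f_{-1}=f_{-2}=1$. Expanding the product from the right, up to the first factor $1$, gives
\[
f_j=f_{j-1}+\sum_{k=1}^{j+1}\E[\xi_{j-k+1}\cdots\xi_j]\,f_{j-k-1}.
\]
If $\eta\le1/20$, induction gives $f_j\neq0$ and $|f_j/f_{j-1}-1|\le2\eta+\sum_{k\ge2}(2\sqrt\eta)^k\le10\eta$. Let $\rho_k=\E[\xi_1\cdots\xi_k]$. Inserting the last bound in the recursion, we get
\[
f_j/f_{j-1}=1+\rho_1+\rho_2+\rho_3+O(\eta^2),\qquad j\ge3 .
\]

Now cut $\T$ into six equal arcs and expand $\chi$ over subsets of these arcs. A single run of $k\le3$ consecutive arcs contributes $\rho_k$. A longer run contributes $O(\eta^2)$. So does a subset with several runs, since distinct runs are independent. Hence $\chi=1+6(\rho_1+\rho_2+\rho_3)+O(\eta^2)$. Taking logarithms completes the proof.
\end{proof}

\section{Chains of large jumps on the circle}\label{SEC3}

In this section everything takes place on $(0,t)\times\T$.

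\subsection{Weights of chains}
Consider the set of chains $p_1\prec\dots\prec p_n$, where $p_i=(r_i,y_i)$. Put $r_0=0$, $r_{n+1}=t$ and $\Delta_i=r_{i+1}-r_i$. Integration in the space variables gives the density $\ell\prod_{i=1}^{n-1}2\Delta_i$. So this set has volume $\ell v_n$, where
\[
v_n=\frac{2^{n-1}t^{2n-1}}{(2n-1)!}.
\]
For a uniform chain, $(\Delta_0,\dots,\Delta_n)/t$ has the Dirichlet law with parameters $(1,2,\dots,2,1)$. Take such a chain, independent of the noise, and put
\[
P(x)=u^K(p_1)g^K(p_1,p_2)\cdots g^K(p_n,(t,x)),
\]
\[
\om_n^K=n\int_\T P(x)\,dx,\qquad\om_n^{K,*}=n\int_\T|P(x)|\,dx,\qquad\om_n^0=2n\Delta_n .
\]

\begin{lemma}\label{L:w}
Fix $K$, and let $\om_n$ be any of these three sequences. Then $\sup_n\E\om_n^4<\infty$ and $\om_n/\om_n^0\to1$ in probability. Moreover, $\E\Phi(\om_ny)\asymp\Phi(y)$ uniformly in $n$, $y$ and $\Phi\in\cF_3$.
\end{lemma}

\begin{proof}
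Condition on the chain. The function $P$ is supported on an arc of length $2\Delta_n$. Its factors are independent, because they depend on disjoint time intervals. Since $\sum_i\Delta_i^2\le t^2$, the bound \eqref{back} gives on this arc
\[
\E P(x)^4\le C_K,\qquad\E(P(x)-1)^2\le C_K\sum_i\Delta_i^2 .
\]
By the Dirichlet law, $\E\sum_i\Delta_i^2=O(1/n)$. Also, $\om_n^0$ has bounded fourth moments and converges to an exponential law. This proves the first two assertions, and the upper bound $\E\Phi(\om_ny)\le\E(1+|\om_n|)^3\,\Phi(y)$.

For the lower bound we need $\inf_n\PP(|\om_n|>\eps)>0$ for some $\eps>0$. By the convergence just proved, it suffices to check that no $\om_n^K$ vanishes almost surely. If $r_1$ is close to $t$, every factor $g^K$ has positive mean on its support, by \eqref{back}. The function $r\mapsto\E u^K(r,y)$ solves a linear second-order equation with constant coefficients and equals $1$ at $0$, so its zeros are isolated. Thus $\int P$ has nonzero mean for a set of chains of positive measure.
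\end{proof}

For $\Phi\in\cF_\ga$, define
\[
h_0(\Phi)=\Phi(1),\qquad h_n(\Phi)=v_n\int\Phi\Big(\frac{\ze_1\cdots\ze_n}n\Big)\mu^{\otimes n}(d\ze),\qquad H(\Phi)=\sum_{n\ge0}h_n(\Phi).
\]
A superscript indicates that $\mu$ is replaced by another measure. Definition \eqref{nut} reads
\begin{equation}\label{nut2}
\nu_t(f)=\sum_{n\ge1}v_n\int\E f(\om_n^0\ze_1\cdots\ze_n/n)\,\mu^{\otimes n}(d\ze).
\end{equation}
Therefore $H(\Phi)\asymp\Phi(1)+\nu_t(\Phi)$.

\begin{lemma}\label{L:rem}
Let $\mu',\mu''$ be finite measures on $\{|\ze|>1\}$ with $\int|\ze|^\ga\mu''(d\ze)\le M$, and let $\Phi\in\cF_\ga$. The terms of $H^{\mu'+\mu''}(\Phi)$ that involve $\mu''$ at least once add up to at most
\[
C_M\sum_{m\ge0}\frac{h_m^{\mu'}(\Phi)}{m+1}.
\]
\end{lemma}

\begin{proof}
Consider the terms with $m$ factors $\mu'$ and $k\ge1$ factors $\mu''$. Since $\Phi(\ze y)\le|\ze|^\ga\Phi(y)$, each factor $\mu''$ can be removed at the cost of $M$. For $m=0$, the total is at most $\Phi(1)\sum_kv_kM^k$. For $m\ge1$, we have
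\[
\binom{m+k}k\frac{v_{m+k}}{v_m}=\frac{(2t^2)^k}{k!}\prod_{j=1}^k\frac{m+j}{(2m+2j-2)(2m+2j-1)}\le\frac{(2t^2/m)^k}{k!}.
\]
Summing over $k$ gives at most $(e^{2t^2M/m}-1)h_m^{\mu'}(\Phi)$.
\end{proof}

\subsection{Two-sided estimates}
Let $J$ index the $1$-large atoms. Integrating \eqref{chain} with $K=1$ gives $S=\sum_IY_I$, where $I$ runs over the chains in $J$, including the empty one. Let $Y_I^*$ be defined like $Y_I$, with absolute values inside the integral. Let $T_K$ be the sum of the $Y_I$ over those chains that contain all the $K$-large atoms.

By Subsection \ref{S23}, $T_K$ is the level-$K$ term of the set of all $K$-large atoms if this set is a chain, and is $0$ otherwise. Hence, with $S^K=\int_\T u^K(t,x)dx$ and for $f\ge0$ with $f(0)=0$,
\begin{equation}\label{TK}
\E f(T_K)=e^{-\ell t\bar\mu(K)}\Big(\E f(S^K)+\ell\sum_{n\ge1}v_n\int\E f(\om_n^K\ze_1\cdots\ze_n/n)\,\mu_K^{\otimes n}(d\ze)\Big).
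\end{equation}

\begin{proposition}\label{P:two}
Let $\ga\in[1,3]$, put $\kappa_K=\int|\ze|^{\ga-1}\mu_K(d\ze)$, and suppose $\kappa_1<\infty$. Then, uniformly in $\Phi\in\cF_\ga$ and $K\ge1$,
\begin{align}
\E\Phi(S^*)\les H(\Phi)&\les\Phi(1)+\E\Phi(S),\label{two}\\
\E\Phi(S-T_K)&\les\kappa_KH(\Phi).\label{err}
\end{align}
\end{proposition}

\begin{proof}
By monotone convergence we may assume that $\Phi$ is bounded. We apply \eqref{Jensen} with the weights
\[
\pi_I=\prod_{i\in I}\frac{|\ze_i|}{1+|\ze_i|}\prod_{i\in J\setminus I}\frac1{1+|\ze_i|},
\]
which add up to $1$ over all subsets of $J$. They satisfy
\[
\pi_I^{1-\ga}\le\Xi(J\setminus I)\prod_{i\in I}\Big(1+\frac3{|\ze_i|}\Big),\qquad\Xi(J')=\prod_{i\in J'}(2|\ze_i|)^{\ga-1}.
\]
The variable $Y^*_I$ depends only on $L^1$ and the atoms in $I$. So the multivariate Mecke formula \cite[Theorem 4.4]{LP} and Lemma \ref{L:w} give
\[
\E\Phi(S^*)\le\E\sum_I\pi_I^{1-\ga}\Phi(Y_I^*)\les\E[\Xi(J)]\;H^{\mu+\mu''}(\Phi),\qquad\mu''(d\ze)=3|\ze|^{-1}\mu(d\ze).
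\]
Lemma \ref{L:rem} with $M=3\kappa_1$ gives $H^{\mu+\mu''}\les H$, and $\E\,\Xi(J)\le e^{4\ell t\kappa_1}$. This proves the first inequality in \eqref{two}.

The difference $S-T_K$ involves only chains $I$ for which $J\setminus I$ contains a $K$-large atom. The same computation therefore applies, with $\E\,\Xi(J)$ replaced by
\[
\E[\Xi(J);\ J\text{ contains a $K$-large atom}]\le4\ell t\kappa_Ke^{4\ell t\kappa_1}.
\]
This proves \eqref{err}. So far, the constants depend on $\mu$ only through an upper bound for $\kappa_1$.

For the remaining inequality, condition on the event $A_K$ that no atom has $1<|\ze_i|\le K$. Its probability is at least $e^{-\ell t\bar\mu(1)}$. Conditioning replaces $\mu$ by $\mu_K$ and does not change $L^1$. Apply \eqref{TK} and \eqref{err} at level $1$ to the conditioned model. With $c,C$ independent of $K$, we get
\[
\E[\Phi(T_1)\mid A_K]\ge c\big(H^{\mu_K}(\Phi)-\Phi(1)\big),\qquad\E[\Phi(S-T_1)\mid A_K]\le C\kappa_KH^{\mu_K}(\Phi).
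\]
Now $\Phi(T_1)\le8\Phi(S)+8\Phi(S-T_1)$. Fixing $K$ with $\kappa_K$ small enough, we obtain $H^{\mu_K}(\Phi)\les\Phi(1)+\E\Phi(S)$. Finally, $H\les H^{\mu_K}$ by Lemma \ref{L:rem} with $\mu''=\mu-\mu_K$.
\end{proof}

The function $(\phi_x^\pm)^{1/\ga}$ changes by at most $\phi_x(y)^{1/\ga}$ when its argument changes by $y$. So Minkowski's inequality and Proposition \ref{P:two} give
\begin{equation}\label{approx}
\big|\E\phi_x^\pm(S)-\E\phi_x^\pm(T_K)\big|\le\eps_KH(\phi_x),
\end{equation}
where $\eps_K\to0$ and $\eps_K$ does not depend on $x$. Also, if $\int|\ze|^\ga\mu(d\ze)=\infty$, then $x^{-\ga}=o(H(\phi_x))$. In that case, as $x\to\infty$,
\begin{equation}\label{equiv}
\E\phi_x(S)\asymp\E\phi_x(S^*)\asymp\nu_t(\phi_x)\asymp H(\phi_x).
\end{equation}

\subsection{Regular variation and long chains}

\begin{proposition}\label{P:RV}
Suppose that \eqref{DA} holds, or that $\al=2$, $m_2=\infty$ and $\mu$ satisfies {\rm(G)}. Then each $\mu^{\circledast n}$, the measure $\nu_t$ and the law of $S$ satisfy $(\mathrm R_\al)$.
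\end{proposition}

\begin{proof}
Here $\ga=1+\al/2$, so $\kappa_1<\infty$ and \eqref{equiv} holds. Fix $a>1$ and $\eps>0$. Apply $(\mathrm R_\al)$ for $\mu$ at the scale $x/|y|$, and integrate in $y$. For every finite measure $m$, this gives
\begin{equation}\label{step}
\big|(\mu\circledast m)(\phi^\pm_{ax})-a^{-\al}(\mu\circledast m)(\phi_x^\pm)\big|\le\eps\,(\mu\circledast m)(\phi_x)+C_\eps\,\bar m(x/C_\eps).
\end{equation}

If $\al=2$ and $m$ satisfies (G), the last term is $o(m(\phi_x))$, and $m(\phi_x)\les(\mu\circledast m)(\phi_x)$. By induction, $\mu^{\circledast n}$ satisfies $(\mathrm R_2)$.

If $\al<2$, let $\mu_\pm$ be the images under $|\cdot|$ of the two halves of $\mu$. They are linear combinations of $\mu_++2\mu_-$ and $2\mu_++\mu_-$, whose tails are regularly varying. So each half of $\mu^{\circledast n}$ is a linear combination of $n$-fold convolutions of these two measures. These convolutions have regularly varying tails by \cite{EG}, and their tails are at most $2^n$ times that of $\mu^{\circledast n}$. Thus $\mu^{\circledast n}$ satisfies $(\mathrm R_\al)$ in this case too.

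Let $\om_n=\om_n^0$, and let $Q_n(f)=v_n\int\E f(\om_n\ze_1\cdots\ze_n/n)\mu^{\otimes n}(d\ze)$. Each $Q_n$ satisfies $(\mathrm R_\al)$ by dominated convergence, since $\phi_x(\om y)\le(1+|\om|)^\ga\phi_x(y)$. For $n\ge2$, write $Q_n=\mu\circledast m$. Lemma \ref{L:w} gives
\[
\bar m(x/C_\eps)\le C_\eps^\ga\,m(\phi_x)\les C_\eps^\ga\,\frac{v_n}{v_{n-1}}\,h_{n-1}(\phi_x)\les C_\eps^\ga\,n^{-2}h_{n-1}(\phi_x).
\]
So the right sides of \eqref{step} for $n>n_0$ add up to at most $C(\eps+C_\eps'n_0^{-2})H(\phi_x)$. Let $x\to\infty$, then $n_0\to\infty$, then $\eps\to0$. We conclude that $\nu_t=\sum_nQ_n$ satisfies $(\mathrm R_\al)$.

The same argument applies with $\om_n^K$ and $\mu_K$, for fixed $K$. Since $\E\phi_x(S^K)=O(x^{-\ga})$, formula \eqref{TK} yields
\[
\E\phi^\pm_{ax}(T_K)=a^{-\al}\E\phi_x^\pm(T_K)+o(H(\phi_x)).
\]
Use \eqref{approx} and \eqref{equiv}, and let $K\to\infty$, to obtain $(\mathrm R_\al)$ for $S$.
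\end{proof}

\begin{proposition}\label{P:long}
Suppose that \eqref{DA} holds with $M_\al=\infty$, or that $\al=2$, $m_2=\infty$ and \eqref{crit} holds. Let $\ga=1+\al/2$. Then, as $x\to\infty$,
\begin{gather}
h_n(\phi_x)=o(H(\phi_x))\quad\text{for each fixed }n,\label{LC}\\
\E\phi_x^\pm(S)=\ell\,\nu_t(\phi_x^\pm)+o(H(\phi_x)).\label{sharp}
\end{gather}
Moreover, let $s<t$, and let $E_K$ be the event that some $K$-large atom has its time in $(s,t)$. Then
\begin{equation}\label{late}
\lim_{K\to\infty}\limsup_{x\to\infty}\frac{\E[\phi_x(S);E_K^c]}{H(\phi_x)}=0 .
\end{equation}
\end{proposition}

\begin{proof}
Under \eqref{crit}, the first term of \eqref{nut} shows that $\mu$ has all moments of order less than $2$. So in both cases $\kappa_1<\infty$ and \eqref{LC} holds for $n=0$.

Let $n\ge1$ and $m=\mu^{\circledast n}$. For fixed $n$ we have $h_n(\phi_x)\asymp m(\phi_x)$. If $\al<2$, then $m(\phi_x)$ is regularly varying, and Fatou's lemma gives
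\[
\liminf_{x\to\infty}\frac{(\mu\circledast m)(\phi_x)}{m(\phi_x)}\ge\int|\ze|^\al\mu(d\ze)=\infty .
\]
If $\al=2$, use $\phi_x(\ze y)=\ze^2\phi_x(y)$ for $|\ze|\le A$ and $|y|\le x/A$. This gives
\[
m(\phi_x)\le\bar m(x/A)+\Big(\int_{|\ze|\le A}\ze^2\mu(d\ze)\Big)^{-1}(\mu\circledast m)(\phi_x).
\]
The first term is $o(H(\phi_x))$, because $\bar m(y)\le C_n\bar\nu_t(y/C_n)$ and $\nu_t$ satisfies (G). Letting $A\to\infty$ completes the proof of \eqref{LC}.

Now fix $K$. On the event $|\om_n^K/\om_n^0-1|\le\eps\le1/2$, we have $|\phi_x^\pm(\om_n^Ky)-\phi_x^\pm(\om_n^0y)|\les\eps\,\phi_x(\om_n^0y)$. Off this event we use the bounded fourth moments. Lemma \ref{L:w} thus gives numbers $\delta_n\to0$ such that, for all $x$ and $y$,
\[
|\E\phi_x^\pm(\om_n^Ky)-\E\phi_x^\pm(\om_n^0y)|\le\delta_n\phi_x(y).
\]
By \eqref{LC}, replacing $\om_n^K$ by $\om_n^0$ in \eqref{TK} costs $o(H(\phi_x))$. By Lemma \ref{L:rem} and \eqref{LC}, so does replacing $\mu_K$ by $\mu$. In view of \eqref{nut2},
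\[
\E\phi_x^\pm(T_K)=e^{-\ell t\bar\mu(K)}\,\ell\,\nu_t(\phi_x^\pm)+o(H(\phi_x)).
\]
Then \eqref{approx} gives \eqref{sharp}.

On $E_K^c$, only chains with $r_n\le s$ contribute to \eqref{TK}. A uniform chain has this property with probability $(s/t)^{2n-1}\to0$. By Lemma \ref{L:w} and \eqref{LC}, it follows that $\E[\phi_x(T_K);E_K^c]=o(H(\phi_x))$. Together with \eqref{err}, this proves \eqref{late}.
\end{proof}

\section{Proof of main results}\label{SEC4}

\subsection{Spatial ergodicity and limit theorems}
A stationary field with finite range of dependence is mixing. So Theorem \ref{T1}(i) follows from Subsection \ref{S23}. For the other parts we use the following form of Lemma \ref{L:comp}.

\begin{lemma}\label{L:iid}
Suppose that, for each $j$, we have $\E S(t_j)^2=\infty$, $a_{R,j}\to\infty$ and $\E\phi_{2,a_{R,j}}(S^*(t_j))=O(1/R)$. Then
\begin{equation}\label{first}
\E\big[1\wedge S^*(t_j)/a_{R,j}\big]=o(R^{-1/2}).
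\end{equation}
Moreover, locally uniformly in $(\theta_j)$,
\[
\E\exp\Big(i\sum_j\theta_j\frac{F_R(t_j)+2R}{a_{R,j}}\Big)=(1+o(1))\Big(\E\exp\Big(i\sum_j\theta_j\frac{S(t_j)}{a_{R,j}}\Big)\Big)^{n_R}.
\]
\end{lemma}

\begin{proof}
For $Y\ge0$ and $M>0$, Cauchy--Schwarz gives
\[
\E[1\wedge Y/a]\le M/a+\PP(Y>M)^{1/2}\,(\E\phi_{2,a}(Y))^{1/2}.
\]
If $\E Y^2=\infty$, then $a^{-2}=o(\E\phi_{2,a}(Y))$. Letting $a\to\infty$ and then $M\to\infty$ proves \eqref{first}. An interval of length at most $\ell$ splits into two pieces that can be realized as arcs of $\T$. So $\eta=o(R^{-1/2})$ in Lemma \ref{L:comp}, which gives the second assertion.
\end{proof}

\bul{Part I: Gaussian fluctuation.}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(ii)}]
Suppose first that $M_{3/2}<\infty$. Then Proposition \ref{P:two} applies with $\ga=2$ and $\ga=5/2$. It gives $\E S^2=\infty$, relation \eqref{equiv} for $\ga=2$, and
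\[
x^{-5/2}+\E\phi_{5/2,x}(S)\asymp x^{-5/2}+\nu_t(\phi_{5/2,x}).
\]
Hence $S$ satisfies (G) if and only if $\nu_t$ does.

\emph{Sufficiency.} Condition \eqref{crit} implies $M_{3/2}<\infty$, so $S$ satisfies (G). By \eqref{sharp}, $\E[S^2;|S|\le x]\sim\ell U_t(x)$. Since $n_R\ell\sim2R$, the sum of $n_R$ independent copies of $(S-\E S)/a_R$ converges to $\NN(0,1)$. Lemma \ref{L:iid} transfers this to $F_R(t)$, as $n_R\E S=2R+\E F_R(t)+O(1)$. If $\int_{|z|\le x}z^2\nu(dz)$ is slowly varying, then \eqref{crit} holds by Proposition \ref{P:RV}. Remark \ref{R:ex} shows that the converse fails.

\emph{Necessity.} Assume the CLT. We first show that $M_{3/2}<\infty$. Consider the boxes $(0,t)\times(6tj,6tj+t)$ that lie over $[-R+t,R-t]$. Resample the $1$-large atoms in these boxes, and call the new integral $F_R'(t)$. By finite range, $F_R(t)-F_R'(t)$ is a sum of $\asymp R$ independent copies of a symmetric variable $B$, one for each box.

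Consider the event that the box contains exactly one original $1$-large atom and no resampled one, and that there is no other $1$-large atom within distance $2t$ of it before time $t$. This event has positive probability. On it, $B$ has the law of $\ze\om_1^1$ with independent factors. Hence $\PP(|B|>\eps x)\ge\eps\bar\mu(x)$ for some $\eps>0$ and all $x$.

The variables $(F_R(t)-F'_R(t))/a_R$ are tight. L\'evy's maximal inequality then gives $R\,\PP(|B|>Ca_R)=O(1)$ for some $C$. Thus $R\,\bar\mu(C'a_R)=O(1)$, and in particular $a_R\to\infty$. Next, $F_{2R}(t)$ is the sum of two independent copies of $F_R(t)$ and a tight remainder. Convergence of types gives $a_{2R}/a_R\to\sqrt2$. So $a_{2^k}=2^{k/2+o(k)}$ and $\bar\mu(x)\le x^{-2+o(1)}$, which proves $M_{3/2}<\infty$.

Put $e(x)=\E\phi_{2,x}(S)$. We claim that $R\,e(a_R)=O(1)$. Suppose instead that $R\,e(a_R)\to\infty$ along a subsequence, and choose $a_R'$ with $R\,e(a_R')=1$. Then $a_R'/a_R\to\infty$, because $e$ is nonincreasing and $x^2e(x)$ is nondecreasing. So $(F_R(t)-b_R)/a_R'\to0$ in probability. By \eqref{equiv} and Lemma \ref{L:iid},
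\[
R\big(1-|\E e^{i\theta S/a'_R}|^2\big)\to0\quad\text{uniformly in }\theta\in[0,1].
\]
Integrating in $\theta$ gives $R\,\E\phi_{2,a_R'}(S-S')\to0$, where $S'$ is an independent copy of $S$. But restricting $S'$ to a bounded set shows that $\E\phi_{2,x}(S-S')\ge c\,e(x)-Cx^{-2}$, and $x^{-2}=o(e(x))$. This contradiction proves the claim.

Lemma \ref{L:iid} now applies with $a_R$, and shows that $S$ is in the domain of attraction of the normal law. So $S$ satisfies (G), and hence so does $\nu_t$.
\end{proof}

\begin{remark}\label{R:ex}
Let $\mu=\mu'+\mu''$, where $\mu'$ lives on $(1,\infty)$ with tail $x^{-2}$, and $\mu''=c\sum_k2^kx_k^{-2}\delta_{x_k}$ with $x_k=e^{2^k}$. The truncated second moment of $\mu$ jumps by a fixed proportion at each $x_k$, so $\mu$ fails (G). We check that \eqref{crit} holds if $c$ is small.

Take $\ga=2$. For small $c$ we have $\mu''(\phi_x)\le\frac12\mu'(\phi_x)$ for all $x>0$. Replacing one factor at a time gives $h_n^{\mu''}\le2^{-n}h_n^{\mu'}$ and $h_n\le2^nh_n^{\mu'}$, evaluated at $\phi_x$. By \eqref{LC} for $\mu'$, both $H^{\mu''}$ and each $h_n$ are $o(H)$. In the terms of $\bar\nu_t(x)$ that involve $\mu'$, integrate the first such factor using $\bar\mu'(y)\le\eps\mu'(\phi_y)+C_\eps\phi_y(1)$. Since $nv_n/v_{n-1}\les1/n$, we obtain
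\[
\bar\nu_t(x)\les H^{\mu''}+\eps H+C_\eps\sum_{n\ge1}h_{n-1}/n=\eps H+o(H).
\]
Thus $\nu_t$ satisfies (G).
\end{remark}

\bul{Part II: Stable fluctuation.}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(iii)}]
By Proposition \ref{P:RV}, \eqref{mono} and \eqref{equiv}, the functions $\PP(|S|>x)$ and $\bar\nu_t(x)$ are comparable and regularly varying. Moreover, for every $a>0$,
\[
\PP(\pm S>ax)=a^{-\al}\PP(\pm S>x)+o(\PP(|S|>x)).
\]
Choose $a_R$ with $n_R\PP(|S|>a_R)\to1$. Let $\beta_R$ be the skewness of the law of $S$ at $a_R$, and put
\begin{equation}\label{center}
b_R=n_R\,\E[S;|S|\le a_R]-2R .
\end{equation}
Along any subsequence on which $\beta_R\to\beta$, we have $n_R\PP(\pm S>ya_R)\to\frac{1\pm\beta}2y^{-\al}$ for all $y>0$. Karamata's theorem also gives $n_Ra_R^{-2}\E[S^2;|S|\le\eps a_R]\to\frac\al{2-\al}\eps^{2-\al}$. By the classical criterion for triangular arrays, the sum of $n_R$ independent copies of $S$, minus $b_R+2R$ and divided by $a_R$, converges to $\St_{\al,\beta}$.

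Since $\phi_{2,x}\le\phi_{\ga,x}$, relation \eqref{equiv} allows us to apply Lemma \ref{L:iid}. So $(F_R(t)-b_R)/a_R$ has the same limit. The laws $\St_{\al,\beta}$ have no atoms and depend continuously on $\beta$. This proves the convergence in $d_{\rm Kol}$.

Now let $M_\al=\infty$. By \eqref{sharp} and \eqref{mono},
\[
\PP(\pm S>x)=\ell\,\nu_t(\{\pm y>x\})+o(\bar\nu_t(x)),
\]
which gives the stated choices of $a_R$ and $\beta_R$.

Suppose that the support of $\nu$ is bounded below. Every term of $\nu_t(\phi_x^-)$ involves the negative half of $\mu$. So $\nu_t(\phi_x^-)=o(H(\phi_x))$ by Lemma \ref{L:rem} and \eqref{LC}, and $\beta_R\to1$.

Suppose that $|\beta_0|<1$. The $n$th term of $\nu_t(\phi_x^+)-\nu_t(\phi_x^-)$ is
\[
v_n\int\E\phi_x(\om_n^0\ze_1\cdots\ze_n/n)\prod_{i=1}^n\sgn\ze_i\;\mu^{\otimes n}(d\ze).
\]
By \eqref{DA}, we have $|\int(\sgn\ze-\beta_0)\phi_y(\ze)\mu(d\ze)|\le\eps\mu(\phi_y)+C_\eps\phi_y(1)$ for all $y>0$. For $n>k$, replace $k$ of the signs by $\beta_0$, one at a time. The modulus of the $n$th term is then at most a constant times
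\[
(|\beta_0|^k+k\eps)\,h_n(\phi_x)+kC_\eps n^{-2}h_{n-1}(\phi_x).
\]
Sum over $n$ and use \eqref{LC}. Letting $x\to\infty$, then $\eps\to0$, then $k\to\infty$, we get $\beta_R\to0$.

It remains to construct the counterexample. Let $\nu^\pm$ be the measures on $\{\pm z>0\}$ with tail $x^{-\al}$. Set
\[
\nu=\nu^++\sum_{k\ge1}k^{-1}\,\nu^-|_{\{x_k<|z|\le x_k'\}},\qquad2<x_1<x_1'<x_2<\cdots .
\]
This measure satisfies \eqref{DA} with $\beta_0=1$ when $x_k\to\infty$. Changing the choices beyond $x$ changes the law of $F_R(t)$ by $O(Rx^{-\al})$ in total variation.

Choose the parameters inductively. With the first $k-1$ pieces only, the support is bounded below. So for some $R_k>k$, an affine image of $F_{R_k}(t)$ is within $1/k$ of $\St_{\al,1}$. Take $x_k$ so large that later choices change this distance by at most $1/k$. With $x'_k=\infty$ we would have $|\beta_0|<1$. So for some $R_k'>k$, an affine image of $F_{R'_k}(t)$ is within $1/k$ of $\St_{\al,0}$. Take $x_k'$ finite but so large that this distance also changes by at most $1/k$. The final model has subsequential limits of two different types. Convergence of types then excludes any nondegenerate limit.
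\end{proof}

\bul{Part III: Several times.}

\begin{proof}[Proof of Theorem \ref{T1}{\rm(iv)}]
Take $\ell=12t_k$. If $L$ is centered and $m_2<\infty$, apply Lemma \ref{L:comp} to $V=R^{-1/2}\sum_j\theta_j(u(t_j,\cdot)-1)$. Here $\eta=O(1/R)$, so the finite-dimensional convergence follows from the classical CLT. Tightness is proved in \cite[Subsection 4.2]{BZ24} using only $m_2<\infty$.

Now consider the other two cases. Write $H_s$ for $H$ at time $s$. We have $H_{t_j}(\phi_{a_R(t_j)})\asymp1/R$. For $s<t$, the $n$th term of $H_s$ is $(s/t)^{2n-1}$ times that of $H_t$ when $n\ge1$. So $H_s(\phi_x)=o(H_t(\phi_x))$ by \eqref{LC}. Since $\phi_{\eps x}\le\eps^{-\ga}\phi_x$, this implies $a_R(t_j)=o(a_R(t_{j+1}))$.

Put $\psi_j=1\wedge|S(t_j)|/a_R(t_j)$, so that $\E\psi_j^2\les1/R$. Let $i<j$, and define $E_K$ with $s=t_i$ and $t=t_j$. This event is independent of $\psi_i$. By Cauchy--Schwarz on $E_K$ and on its complement,
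\[
\E[\psi_i\psi_j]\les R^{-1}\PP(E_K)^{1/2}+R^{-1/2}\,\E[\psi_j^2;E_K^c]^{1/2}.
\]
As $\PP(E_K)\to0$, relation \eqref{late} gives $\E[\psi_i\psi_j]=o(1/R)$.

Let $\chi_j=\E e^{i\theta_jS(t_j)/a_R(t_j)}$, and let $\chi$ be the joint characteristic function at $(\theta_j)$. Expanding the product of exponentials gives $\chi=1+\sum_j(\chi_j-1)+o(1/R)$. By \eqref{first}, $\chi_j-1=o(R^{-1/2})$. Hence $\chi=\prod_j\chi_j+o(1/R)$, and $\chi^{n_R}-\prod_j\chi_j^{n_R}\to0$. Lemma \ref{L:iid} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Here \eqref{DA} holds and $M_\al=\infty$. We have $\al\log a_R=\log R+O((\log R)^{1/3})$. So at $x=a_R$, the quantity $Z$ of Lemma \ref{L:Par} equals $Z_R+o(1)$. That lemma gives $2R\,\bar\nu_t(a_R)\to1$. Now apply Theorem \ref{T1}(iii) and (iv). When $c_+=0$, the last assertion of Lemma \ref{L:Par} gives $\beta_R\to0$.
\end{proof}

\subsection{Rates of convergence}

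\begin{proof}[Proof of Theorem \ref{T3}]
Take $\ell=12t$. Write $n=n_R$, $s^2=\Var S$ and $\chi(\theta)=\E e^{i\theta\wt S}$. Finite range gives $\sigma_R^2=ns^2+O(1)$, and $s>0$ because $\Sigma_{t,t}>0$. For $V=\theta(u(t,\cdot)-1)$ we have $\eta\les\theta^2$. By Lemma \ref{L:comp}, there is $\theta_0>0$ such that
\begin{equation}\label{cf}
\E e^{i\theta F_R(t)}=\chi(\theta)^n\exp\big(O(n\theta^4+\theta^2)\big),\qquad|\chi(\theta)|\le e^{-s^2\theta^2/3},\qquad|\theta|\le\theta_0 .
\end{equation}

\bul{Proof of (i).} After decreasing $\theta_0$, we get $|\E e^{i\theta F_R(t)}-\chi(\theta)^n|\les(n\theta^4+\theta^2)e^{-cn\theta^2}$. We use Esseen's smoothing and concentration inequalities \cite[Chapters III and V]{Pet}. For any two laws with characteristic functions $f$ and $g$, they give
\[
d_{\rm Kol}\les\int_{-\theta_0}^{\theta_0}\frac{|f-g|}{|\theta|}\,d\theta+\frac1{\theta_0}\int_{-\theta_0}^{\theta_0}|g|\,d\theta .
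\]
So $F_R(t)$ is within Kolmogorov distance $O(R^{-1/2})$ of a sum of $n$ independent copies of $\wt S$.

Hall's theorem \cite[Chapter 2]{Hall} states the following. If $X$ is centered with variance $1$, and $d_n$ is the Kolmogorov distance from the normalized sum of $n$ copies to $\NN(0,1)$, then
\[
d_n+n^{-1/2}\asymp n^{-1/2}+\E[X^2(1\wedge X^2/n)]+n^{-1/2}\big|\E[X^3;|X|\le\sqrt n]\big| .
\]
Apply it to $X=\wt S/s$. Replacing $s\sqrt n$ by $\sigma_R$ in the normalization costs $O(1/R)$. Changing the truncation level by a bounded factor does not change the order of the right side. This proves (i).

\bul{Proof of (ii).} Put $\Phi_R(y)=y^2(1\wedge|y|/\sqrt R)\in\cF_3$ and $A(R)=\E[\wt S^2(1\wedge\wt S^2/R)]$. Proposition \ref{P:two} with $\ga=3$ needs only $m_2<\infty$, and gives
\begin{equation}\label{DR}
\E\Phi_R(S^*)\les D(R)\asymp R^{-1/2}+\E\Phi_R(\wt S).
\end{equation}
With (i), this proves the upper bound for $d_{\rm Kol}$.

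For $d_{\rm FM}\le d_{\rm Wass}$, write $F_R(t)$ as a sum of $O(R)$ centered, $1$-dependent block integrals $X_j$. By \eqref{DR}, $\E\Phi_R(X_j)\les D(R)$. Let $X_j'$ be $X_j\ind_{\{|X_j|\le\sqrt R\}}$ minus its mean. Then
\[
\sum_j\E|X_j-X_j'|\les R^{1/2}D(R),\quad\sum_j\E|X_j'|^3\les R^{3/2}D(R),\quad\Big|\Var\sum_jX_j'-\sigma_R^2\Big|\les R\,D(R).
\]
The last bound uses $|xy|\ind_{\{|y|>a\}}\le x^2\ind_{\{|x|>a\}}+y^2\ind_{\{|y|>a\}}$. For centered $1$-dependent variables whose sum has variance $\sigma^2$, the normalized sum is within Wasserstein distance $C\sigma^{-3}\sum_j\E|X_j'|^3$ of $\NN(0,1)$; see \cite{BKR}. As $D(R)\to0$, we get $d_{\rm Wass}\les D(R)$.

Next we show that, in all three metrics,
\begin{equation}\label{low}
A(R)\les d(R)+R^{-1/2}.
\end{equation}
For $d_{\rm Kol}$ this is contained in (i). For the others, let $\Psi(y)=\cos y-1+y^2/2\asymp y^2(1\wedge y^2)$. Since $\log|\chi(\theta)|=-s^2\theta^2/2+\E\Psi(\theta\wt S)+O(\theta^4)$, relation \eqref{cf} gives
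\[
\big|\E e^{iF_R(t)/\sigma_R}\big|=\exp\big(-\tfrac12+n\,\E\Psi(\wt S/\sigma_R)+O(1/R)\big).
\]
The left side is $e^{-1/2}+O(d_{\rm FM})$, and $n\,\E\Psi(\wt S/\sigma_R)\asymp A(R)$. This proves \eqref{low}.

Now assume the tail condition in (ii). It gives $\bar\mu(ay)\ge ca^{-\al}\bar\mu(y)$ for all $y>0$ and $a\geq1$. Conditioning on all but one factor in \eqref{nut} gives the same inequality for $\bar\nu_t$. Integrating it yields
\[
\nu_t(\Phi_{R/a^2})\le c^{-1}a^{\al-2}\nu_t(\Phi_R).
\]
In particular, $R^{-1/2}=o(D(R))$. We also have $\Phi_R(y)\le a\,y^2(1\wedge y^2/R)+a^{-1}\Phi_{R/a^2}(y)$. By \eqref{DR}, for $R\ge a^2$,
\[
D(R)\les R^{-1/2}+a\,A(R)+a^{\al-3}D(R).
\]
Fix $a$ large enough to absorb the last term. Then \eqref{low} gives $D(R)\les d(R)$ for large $R$.

\bul{Proof of (iii).} For $k=1,2$ and $|y|\ge2$,
\[
\int_1^\infty R^{\al/2-2}\big(1\wedge|y|^kR^{-k/2}\big)\,dR\asymp|y|^{\al-2},
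\]
and $R^{\al/2-5/2}$ is integrable at infinity. If $m_\al<\infty$, then $\int|y|^\al\nu_t(dy)<\infty$ by \eqref{nut}, and the integral in (iii) converges by (ii). Conversely, its convergence and \eqref{low} give $\E|S|^\al<\infty$. Then \eqref{two} with $\Phi(y)=|y|^\al$ gives $m_\al<\infty$.

\bul{Proof of (iv).} The upper bound follows from (ii). For the lower bound, we first show that $\E\wt S^3>0$. Let $X_i=\int f_i\,dL$, $i=1,2,3$, where the $f_i$ are predictable, are supported in $(0,t)\times\T$ and have bounded third moments. It\^o's product formula and the martingale property give
\[
\E[X_1X_2X_3]=m_2\sum_{\rm cyclic}\int\E[X_1f_2(p)f_3(p)]\,dp+\int z^3\nu(dz)\int\E[f_1f_2f_3(p)]\,dp .
\]
Apply this formula and the isometry to the Picard iterates $u_k$ of $u^\circ$. By induction on the sum of the indices, all joint moments of order two and three of the variables $u_k(q)-1$ are nonnegative. The iterates converge in $L^3$, so the same holds for $u^\circ-1$. Since $\wt S=\int(t-r)u^\circ(p)L(dp)$ with $p=(r,y)$, we obtain
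\[
\E\wt S^3\ge3m_2\int(t-r)^2\,\E[\wt S\,u^\circ(p)^2]\,dp\ge6m_2\int(t-r)^2\,\E[\wt S\,(u^\circ(p)-1)]\,dp .
\]
The last integral is positive by the isometry.

Expanding $\chi$ to third order in \eqref{cf} now gives, with some $c>0$ and uniformly in $\theta\in[1,2]$,
\[
\E\sin(\theta F_R(t)/\sigma_R)=-(c+o(1))\,\theta^3e^{-\theta^2/2}R^{-1/2}.
\]
Integrate against a smooth function $w\ge0$, $w\not\equiv0$, supported in $[1,2]$. The test function $y\mapsto\int\sin(\theta y)w(\theta)d\theta$ is odd and belongs to the Schwartz class. So its expectation under $F_R(t)/\sigma_R$ is $O(d(R))$ in each metric, and $d(R)\gtrsim R^{-1/2}$.
\end{proof}

\appendix
\section{The effective measure for Pareto tails}

\begin{lemma}\label{L:Par}
Let $\al>0$ and $\bar\nu(x)=cx^{-\al}$ for $x\ge2$. Then, as $x\to\infty$,
\[
\bar\nu_t(x)\sim\frac{c\,\Gamma(1+\al)\,t^{1+\al}}{\sqrt{6\pi}}\;x^{-\al}Z^{-\al-3/2}e^{3Z/2},\qquad Z=\big(2^{2-\al}c\,\al\,t^2\log x\big)^{1/3}.
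\]
If moreover $\nu((2,\infty))=0$, then $\sk(\nu_t,x)\to0$.
\end{lemma}

\begin{proof}
Put $\lambda=c2^{-\al}$, $y=x/(2t)>1$, $s=\al\log y$ and $e_k(s)=\sum_{j\le k}s^j/j!$. Under $\mu/\lambda$, the variable $\al\log|\ze|$ is standard exponential. So the $n$th term of $\bar\nu_t(x)$ is
\[
\tau_n=v_n\lambda^ny^{-\al}\,\E\big[B^\al e_{n-1}(s-\al\log B)\big],
\]
where $B=\Delta_n/t$ has the Beta$(1,2n-1)$ law. For $h\ge0$ we have $e_{n-1}(s)\le e_{n-1}(s+h)\le e_{n-1}(s)e^{nh/s}$. Also $\E B^a=\Gamma(1+a)\Gamma(2n)/\Gamma(2n+a)$. Hence, uniformly in $n\le s^{2/5}$,
\[
\tau_n\sim c\,\Gamma(1+\al)\,t^{1+\al}x^{-\al}\,w_{n-1},\qquad w_k=\frac{(2\lambda t^2s)^k}{k!\,\Gamma(2k+2+\al)} .
\]
For larger $n$, the bound $B\le1$ gives
\[
\tau_n\le v_n\lambda^ny^{-\al}e_{n-1}(s)\le y^{-\al}\big(C(1+s/n)/n^2\big)^n .
\]
These terms add up to $O(x^{-\al})$, and the corresponding $w_{n-1}$ add up to $O(1)$.

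Put $Z'=(4\lambda t^2s)^{1/3}=Z+o(1)$. By Stirling's formula, the log-concave sequence $(w_k)$ has its maximum near $k=Z'/2$, of size asymptotic to $(\sqrt2\,\pi)^{-1}Z^{-\al-2}e^{3Z/2}$. Around the maximum it has a Gaussian profile with variance $Z'/6$. Thus
\[
\sum_kw_k\sim(6\pi)^{-1/2}Z^{-\al-3/2}e^{3Z/2},
\]
which is a case of Wright's formula \cite{Wri}. This proves the first assertion.

If $\nu((2,\infty))=0$, the numerator of $\sk(\nu_t,x)$ is $\sum_n(-1)^n\tau_n$. Since $(w_k)$ is unimodal, $|\sum_k(-1)^kw_k|\le2\max_kw_k=o(\sum_kw_k)$. The second assertion follows.
\end{proof}

\end{document}
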